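# Minimal surfaces carrying a family of algebraic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all transcendental minimal surfaces in $\mathbb R^3$ that are swept out by algebraic curves. They form three explicit classes, modeled on the catenoid, the helicoid, and Riemann's examples. We also determine all minimal surfaces, algebraic or not, that are swept out by conics. In particular, no nonplanar minimal surface is swept out by hyperbolas or by noncircular ellipses. The method is to continue the surface analytically along the curves into the complex domain. This shows that the periods of the surface factor through a one-dimensional algebraic group.

## 1. Introduction

Several of the oldest minimal surfaces are transcendental, although they are made of algebraic curves. The helicoid is made of lines, the catenoid and Riemann's examples of circles, and Catalan's surface of parabolas. Which other transcendental minimal surfaces have this property? Can the remaining conics, ellipses and hyperbolas, occur? We answer both questions.

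Throughout, a *minimal surface* is connected, immersed in $\mathbb R^3$, and not contained in a plane. It need not be complete. It is *algebraic* if a nonzero polynomial vanishes on it, and *transcendental* otherwise. An *algebraic arc* is a regular analytic arc of an irreducible real algebraic curve. A surface *carries a family of algebraic curves* if it contains arcs of uncountably many such curves. This holds, for instance, if an algebraic arc of the surface passes through each point. Families of conics are understood in the same way, and conics are always nondegenerate.

Our approach starts from the fact that along almost every curve of a family the tangent planes vary algebraically. The surface can therefore be continued along the whole complex curve. Each continuation imposes a condition on the periods of the surface and, for conics, on its ends.

### 1.1 Previous work

Catalan proved that a ruled minimal surface is a piece of the helicoid [1], and later found a minimal surface made of parabolas [2]. By the work of Riemann and Enneper, a minimal surface foliated by circular arcs is a piece of a catenoid or of a Riemann example; see [7, §§3–4]. Minimal surfaces made of parabolas were studied further by Enneper [3] and Peche [10]. Schwarz [11] constructed transcendental minimal surfaces containing families of algebraic curves of higher degree. In $\mathbb R^4$ there are minimal surfaces foliated by conics of every type, due to Hoffman–Osserman and Lee; see [5].

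To our knowledge, no complete list of the surfaces considered by Schwarz has been established, and the case of ellipses and hyperbolas in $\mathbb R^3$ has not been decided. We have not consulted the nineteenth-century papers in the original. We claim no novelty for the "if" part of Theorem 1 or for the parabolic case of Theorem 2.

### 1.2 Contributions

A holomorphic curve $\Gamma$ in $\mathbb C^3$ is *null* if $\Gamma'\cdot\Gamma'=0$. The dot product is always complex bilinear.

**Theorem 1.** *A transcendental minimal surface carries a family of algebraic curves if and only if a piece of it has the form $X=2\operatorname{Re}\Gamma(w)$, where $\Gamma$ is a null curve of one of the following types:*

| Type | $\Gamma(w)$ | $A$ is an algebraic function of |
|---|---|---|
| catenoidal | $A(w)+w\,\mathbf u$ | $\xi=e^{w}$ |
| helicoidal | $A(w)+w\,\mathbf u$ | $\xi=e^{iw}$ |
| elliptic | $A(w)+w\,\mathbf u+\zeta(w)\,\mathbf v$ | $\xi=\wp(w)$ |

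*Here $\mathbf u,\mathbf v\in\mathbb R^3$, and $\wp,\zeta$ are the Weierstrass functions of a lattice invariant under complex conjugation. The curves $\operatorname{Re}w=\mathrm{const}$ are algebraic, and the surface contains arcs of at most countably many other algebraic curves.*

Proposition 8 solves the nullity condition explicitly in terms of two arbitrary algebraic functions of $\xi$. As an application, Corollary 10 characterizes the catenoid, the helicoid, and Riemann's examples among properly embedded surfaces of finite genus, with no restriction on the degree of the curves.

The second result covers algebraic surfaces as well.

**Theorem 2.** *A minimal surface carrying a family of conics is, up to similarity, a piece of the catenoid, of a Riemann example, or of the surface*

$$
X(\varphi,t)=\begin{pmatrix}\cos2\varphi\\ 2\varphi+\sin2\varphi\\ 2b\varphi\end{pmatrix}
+2t\begin{pmatrix}-b\sin\varphi\\ b\cos\varphi\\ -2\cos\varphi\end{pmatrix}
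+2t^2\begin{pmatrix}\cos2\varphi\\ \sin2\varphi\\ 0\end{pmatrix}
\tag{1.1}
$$

*for some $b\in\mathbb R$. No minimal surface carries a family of hyperbolas or of noncircular ellipses.*

The curves $\varphi=\mathrm{const}$ on (1.1) are parabolas when $\cos\varphi\ne0$. The value $b=0$ gives Catalan's surface, and the terms containing $b$ parametrize a helicoid.

### 1.3 Organization of the paper

Section 2 collects standard facts. In §3 we prove the Period Theorem and deduce Theorem 1 and its corollaries. In §4 we prove Theorem 2.

## 2. Null curves and generalized Jacobians

### 2.1 Weierstrass representation

Parametrize the surface conformally by a map $X$ from a simply connected Riemann surface $\Sigma$, and let $N$ be the unit normal. Then $X=\Gamma+\overline\Gamma$ for a null curve $\Gamma$, and

$$
\Phi:=d\Gamma=\tfrac12\,(dX-iN\times dX)=a(g)\,\rho\,dg,\qquad a(g)=\bigl(1-g^2,\ i(1+g^2),\ 2g\bigr).
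\tag{2.1}
$$

Here $g$ and $\rho$ are meromorphic, and $g$ is the stereographic projection of the Gauss map. Thus $g$ is nonconstant and $N$ is a rational function of $g$ and $\bar g$.

The map $g\mapsto[a(g)]$ is a bijection from the Riemann sphere onto the set of null directions. The vector $\overline{a(g)}$ is parallel to $a(-1/\bar g)$. The values $g$ and $-1/\bar g$ are called *antipodal*; they are never equal. We also have

$$
a(g_1)\cdot a(g_2)=-2(g_1-g_2)^2,\qquad a(g_1)\cdot a'(g_2)=4(g_1-g_2).
\tag{2.2}
$$

**Proposition 3 (Weierstrass).** *Let primes denote derivatives with respect to $g$. For each function $h$ with $h'''\not\equiv0$, the curve*

$$
\Gamma=\tfrac14\,(h'a'-h''a-h\,a'')
\tag{2.3}
$$

*is null with Gauss map $g$. Every null curve with Gauss map $g$ has this form, with $h=a\cdot\Gamma$.*

*Proof.* Formula (2.3) is the unique solution of the system $a^{(j)}\cdot\Gamma=h^{(j)}$, $j=0,1,2$, and it gives $\Gamma'=-h'''a/4$. Conversely, if $\Gamma'$ is parallel to $a$, then $h=a\cdot\Gamma$ satisfies this system. ∎

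We say that the surface *has algebraic data* if $g$ and $\rho$ are algebraically dependent. In this case let $M$ be the compact Riemann surface with function field $\mathbb C(g,\rho)$. The form $\Phi$ descends to a meromorphic form on $M$ under a holomorphic map $\pi\colon\Sigma\to M$. By construction, an automorphism of $M$ preserving $\Phi$ is the identity.

The poles of $\Phi$ are called *ends*. Let $S$ be the set of ends and put $M^\circ=M\setminus S$. The *periods* are the integrals of $\Phi$ over cycles in $M^\circ$.

Denote by $\overline M$ the set $M$ with the conjugate complex structure, so that $\overline\Phi$ is meromorphic on $\overline M$. If all periods vanish, then the three coordinates of $\Gamma(x)+\overline{\Gamma(y)}$ are rational functions on $M\times\overline M$. They are algebraically dependent, so the surface is algebraic.

### 2.2 Generalized Jacobians

A *semiabelian variety* is a commutative algebraic group that is an extension of an abelian variety by a torus $(\mathbb C^*)^r$. We use the following facts; see [9, 12].

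**(J1)** A semiabelian variety $G$ is the quotient of its Lie algebra by the discrete subgroup $H_1(G,\mathbb Z)$, which spans the Lie algebra over $\mathbb C$. Its connected algebraic subgroups and its quotients are semiabelian. A connected algebraic subgroup is therefore determined by its first homology, and there are only countably many such subgroups.

**(J2)** A surjective homomorphism of semiabelian varieties is surjective on $H_1(\,\cdot\,,\mathbb Q)$. For a connected algebraic subgroup $B$ we have $H_1(G/B,\mathbb Z)=H_1(G,\mathbb Z)/H_1(B,\mathbb Z)$.

**(J3)** Every smooth connected algebraic curve $Y$ has a morphism to a semiabelian variety $J(Y)$, its *generalized Jacobian*, which induces an isomorphism on $H_1(\,\cdot\,,\mathbb Z)$. Up to translation, every morphism from $Y$ to a semiabelian variety factors through a homomorphism from $J(Y)$.

## 3. Periods of a surface carrying algebraic curves

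### 3.1 Statement of the Period Theorem

For a nonzero discrete subgroup $\Lambda\subset\mathbb C$, we regard $\mathbb C/\Lambda$ as the algebraic group $\mathbb C^*$ or as an elliptic curve.

**Theorem 4 (Period Theorem).** *A minimal surface carrying a family of algebraic curves has algebraic data. If some period is nonzero, then there are*

- *a nonzero discrete subgroup $\Lambda=\overline\Lambda\subset\mathbb C$,*
- *a nonconstant morphism $w\colon M^\circ\to\mathbb C/\Lambda$,*
- *a homomorphism $L\colon\Lambda\to\mathbb C^3$ with $L(\bar\lambda)=\overline{L(\lambda)}$,*

*such that for every cycle $\delta$ in $M^\circ$*

$$
\int_\delta\Phi=L\Bigl(\int_\delta dw\Bigr).
\tag{3.1}
$$

*Moreover, $\operatorname{Re}w$ is constant along every algebraic arc of the surface, except for the arcs of countably many curves.*

*Plan of the proof.* First we show that almost every algebraic arc can be deformed within the surface, which makes its tangent planes algebraic. Next we continue such an arc to a curve in $M\times\overline M$ on which $\Phi+\overline\Phi$ is exact. Finally we pass to the quotient of the generalized Jacobian by the subgroup that this curve generates. The last step is in the spirit of the classical Castelnuovo–de Franchis theorem.

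### 3.2 Continuation along algebraic arcs

Polynomials $P,Q$ *cut out* an arc if they vanish on it and their gradients are linearly independent along it. Every algebraic arc has a subarc cut out by two real polynomials.

**Lemma 5 (Deformation).** *Let $\mathcal P,\mathcal Q$ be vector spaces of real polynomials of degrees at most $d_1,d_2$. Consider the arcs $\gamma$ of the surface cut out by a pair from $\mathcal P\times\mathcal Q$. Except for the arcs of countably many curves, the following holds.*

1. *A subarc of $\gamma$ belongs to an analytic family of such arcs which sweeps out an open piece of the surface.*
2. *There is a real polynomial vector field $V$ of degree at most $d_1+d_2-1$ which is normal to the surface along $\gamma$ and is not identically zero on $\gamma$.*

*Proof.* Cover the surface by countably many embedded patches. Each arc crosses transversally a plane on which one of the coordinates is a rational constant. It therefore suffices to consider arcs in one patch crossing one plane, say $x=x_0$.

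Consider the analytic manifold of triples $(P,Q,O)$, where $(P,Q)\in\mathcal P\times\mathcal Q$ and $O$ is a point of this plane such that

$$
P(O)=Q(O)=0,\qquad \frac{\partial(P,Q)}{\partial(y,z)}(O)\neq0.
$$

We restrict $O$ to an open set in which the patch is closed. By the implicit function theorem, a triple defines a germ of a curve $x\mapsto(x,y(x),z(x))$ at $x_0$, depending analytically on the triple. The triples whose germ lies in the patch form an analytic set $Z$. Those giving the germ of $\gamma$ form a nonempty analytic subset $Z_\gamma\subset Z$.

Distinct germs give disjoint subsets, so only countably many of the sets $Z_\gamma$ are open in $Z$. Suppose that $Z_\gamma$ is not open. The curve selection lemma [6] gives an analytic path $(P_s,Q_s,O_s)$ in $Z$ which starts in $Z_\gamma$ and lies outside $Z_\gamma$ for $s>0$. The corresponding curves are

$$
X_s(x)=X_0(x)+s^k\,Y(x)+O(s^{k+1}),\qquad k\ge1,\quad Y\not\equiv0 .
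$$

The vector $Y$ is tangent to the surface. Its first coordinate is zero, so it is transverse to $\gamma$ wherever it is nonzero. This proves (1).

Let $\dot P,\dot Q$ be the coefficients of $s^k$ in $P_s,Q_s$. Taking the coefficient of $s^k$ in $P_s(X_s)=Q_s(X_s)=0$, we get

$$
\nabla P_0\cdot Y=-\dot P,\qquad \nabla Q_0\cdot Y=-\dot Q
$$

along $\gamma$. Hence $\dot P$ and $\dot Q$ do not both vanish identically on $\gamma$. The field $V=\dot Q\,\nabla P_0-\dot P\,\nabla Q_0$ is then not identically zero on $\gamma$, and it is orthogonal to both $\gamma$ and $Y$. This proves (2). ∎

Call an algebraic arc *tame* if it admits a polynomial normal field as in (2), of any degree. By Lemma 5, all algebraic arcs are tame except for those of countably many curves.

**Lemma 6 (Continuation).** *If the surface contains a tame arc $\gamma$, then it has algebraic data. The coordinates of $X|_\gamma$ and $N|_\gamma$ generate the function field of a compact Riemann surface $C$. There are an antiholomorphic involution $\sigma$ of $C$ fixing $\gamma$ and a nonconstant holomorphic map $p\colon C\to M$ extending $\pi|_\gamma$. For $q=p\circ\sigma\colon C\to\overline M$ we have*

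$$
p^*\Phi=\tfrac12(dX-iN\times dX),\qquad q^*\overline\Phi=\tfrac12(dX+iN\times dX).
\tag{3.2}
$$

*In particular, $p^*\Phi+q^*\overline\Phi=dX$ is exact on $C$.*

*Proof.* Since $N=\pm V/\sqrt{V\cdot V}$ on $\gamma$, the field in question has transcendence degree one. Its generators are real on $\gamma$, so complex conjugation induces $\sigma$.

By (2.1), the restriction of $\Phi$ to $\gamma$ extends to a meromorphic form on $C$. Thus $g|_\gamma$ and $\rho|_\gamma$ extend to meromorphic functions on $C$ and satisfy a polynomial relation. By the identity theorem, this relation holds on all of $\Sigma$. The inclusion of function fields defines $p$. Both formulas in (3.2) hold on $\gamma$, and hence on $C$. ∎

### 3.3 Proof and corollaries of the Period Theorem

*Proof of Theorem 4.* The first assertion follows from Lemmas 5 and 6. Assume that some period is nonzero.

Let $j\colon M^\circ\to J$ be the map to the generalized Jacobian, and let $\overline J$ be $J$ with the conjugate complex structure. Define a nonzero homomorphism

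$$
\Pi\colon H_1(J\times\overline J)=H_1(M^\circ)\oplus H_1(M^\circ)\to\mathbb C^3,\qquad
\Pi(\delta,\delta')=\int_\delta\Phi+\overline{\int_{\delta'}\Phi}.
$$

*Step 1: the subgroup of an arc.* For a tame arc put $C^\circ=C\setminus(p^{-1}S\cup q^{-1}S)$. By (J3), the map $(jp,jq)$ induces a homomorphism $J(C^\circ)\to J\times\overline J$. Let $B$ be its image. Then $(jp,jq)(C^\circ)$ lies in a coset of $B$.

By (J2) and the exactness in Lemma 6, $\Pi$ vanishes on $H_1(B)$. Since $\sigma$ interchanges $p$ and $q$, the subgroup $B$ is invariant under interchanging the two factors.

A fixed complex curve in $M\times\overline M$ meets the totally real diagonal in a real analytic set of dimension at most one. It can therefore equal $(p,q)(C)$ for the arcs of only countably many algebraic curves. Call $B$ *essential* if it arises from infinitely many distinct curves $(p,q)(C)$. By (J1), all algebraic arcs, except for those of countably many curves, are tame and have an essential subgroup. In particular, an essential subgroup exists.

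*Step 2: an essential subgroup has codimension one.* Put $G=(J\times\overline J)/B$. Interchanging the factors induces an antiholomorphic involutive automorphism $\kappa$ of $G$. The natural morphism $F\colon M^\circ\times\overline{M^\circ}\to G$ has the form

$$
F(x,y)=f(x)+\kappa f(y),
$$

where $f(x)$ is the class of $(j(x),0)$. It is surjective on first homology. The homomorphism $\Pi\neq0$ factors through $H_1(G)$, so $G\neq0$ and $f$ is nonconstant.

The morphism $F$ contracts infinitely many curves. The Zariski closed set on which $\operatorname{rank}dF\le1$ contains all of them, so it is the whole product. Since $x$ and $y$ vary independently, the images of $df$ and $d(\kappa f)$ lie in one fixed line of the Lie algebra of $G$. Integrating over cycles, we see that $H_1(G,\mathbb Z)$ lies in this line. By (J1), $\dim G=1$.

*Step 3: the essential subgroup is unique.* Two distinct connected subgroups of codimension one add up to $J\times\overline J$. If both were essential, (J2) would give $\Pi=0$.

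*Step 4: the real structure.* Write $G=\mathbb C/\Lambda$, choosing the linear coordinate so that $\kappa$ is complex conjugation. Then $\Lambda=\overline\Lambda$. Put $w=f$, and let $L\colon\Lambda\to\mathbb C^3$ be induced by $\Pi$.

Let $\lambda=\int_\delta dw$. Evaluating $\Pi$ on $(\delta,0)$ gives (3.1). Evaluating it on $(0,\delta)$ gives $L(\bar\lambda)=\overline{L(\lambda)}$. Such elements $\lambda$ and their conjugates generate $\Lambda$, so this identity holds on all of $\Lambda$.

Finally, $F(x,x)=w(x)+\overline{w(x)}$ is constant along every arc whose subgroup is $B$. ∎

**Corollary 7.** *For a minimal surface carrying a family of algebraic curves, each residue of $\Phi$ is a real or a purely imaginary vector. The real parts of the periods form a cyclic group, and so do the imaginary parts.*

*Proof.* We may assume that some period is nonzero. We have $2\operatorname{Re}L(\lambda)=L(\lambda+\bar\lambda)$ and $2i\operatorname{Im}L(\lambda)=L(\lambda-\bar\lambda)$. The groups $\Lambda\cap\mathbb R$ and $\Lambda\cap i\mathbb R$ are cyclic, which proves the second assertion.

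If $\Lambda$ has rank one, it lies in $\mathbb R$ or in $i\mathbb R$. Then all periods are real or all are imaginary. If $\Lambda$ has rank two, then $w$ extends over the ends, and all residues vanish by (3.1). ∎

*Proof of Theorem 1.* Suppose that the surface is transcendental and carries a family of algebraic curves. By §2.1 some period is nonzero, so the whole of Theorem 4 applies.

If $\Lambda$ has rank one, multiply $w$ by a real constant to get $\Lambda=2\pi i\mathbb Z$ or $\Lambda=2\pi\mathbb Z$. Then $L(\lambda)=\lambda\mathbf u$ with $\mathbf u$ real. Put $T=w\mathbf u$.

If $\Lambda$ has rank two, put $\eta(\lambda)=\zeta(w+\lambda)-\zeta(w)$. By Legendre's relation, the maps $\lambda\mapsto\lambda$ and $\eta$ form a basis of $\operatorname{Hom}(\Lambda,\mathbb C)$. Thus $L(\lambda)=\lambda\mathbf u+\eta(\lambda)\mathbf v$ for unique vectors $\mathbf u,\mathbf v$. They are real because $\eta(\bar\lambda)=\overline{\eta(\lambda)}$. Put $T=w\mathbf u+\zeta(w)\mathbf v$.

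In each case $\Phi-dT$ is a meromorphic form on $M$ without periods, so $A=\Gamma-T$ is meromorphic on $M$. The function $\xi(w)$ is meromorphic and nonconstant on $M$. Hence $A$ is algebraic in $\xi$. On a piece where $dw\ne0$ this is the required form.

Conversely, let $\Gamma$ have one of the three forms. On the line $\operatorname{Re}w=c$ we have $\bar w=2c-w$. The function $\overline{\xi(w)}$ then equals $e^{2c}/\xi$, $e^{-2ic}\xi$, or $\wp(2c-w)$, and so it is algebraic in $\xi$. Hence $A+\overline A$ is algebraic in $\xi$ along the line. The sum $w+\bar w$ is constant. In the elliptic case,

$$
\zeta(w)+\overline{\zeta(w)}=\zeta(w)+\zeta(2c-w)
$$

is an elliptic function. So all coordinates of $X$ are algebraic in $\xi$ along the line, and its image is an algebraic curve.

By Theorem 4, all but countably many algebraic curves on the surface are leaves of one analytic foliation. This foliation shares uncountably many leaves with the foliation $\operatorname{Re}w=\mathrm{const}$, so the two coincide. ∎

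The next proposition makes the classification explicit. We put $\mathbf v=0$ for the first two types.

**Proposition 8.** *The null curves of the three types with nonconstant Gauss map are exactly the curves (2.3) with*

$$
h=h_0+a(g)\cdot\bigl(w\,\mathbf u+\zeta(w)\,\mathbf v\bigr),\qquad h'''\not\equiv0,
$$

*where $g$ and $h_0$ are arbitrary algebraic functions of $\xi(w)$ and $g$ is nonconstant.*

*Proof.* The germs algebraic in $\xi(w)$ form a field $\mathcal K$ closed under $d/dw$. For $T=w\mathbf u+\zeta(w)\mathbf v$ we have $dT/dw\in\mathcal K^3$.

If $\Gamma=A+T$ with $A\in\mathcal K^3$, then $g\in\mathcal K$, and we take $h_0=a(g)\cdot A$. Conversely, the given function $h$ satisfies $h^{(j)}-a^{(j)}\cdot T\in\mathcal K$ for $j=0,1,2$. Solving the linear system from the proof of Proposition 3, we get $\Gamma-T\in\mathcal K^3$. ∎

**Example 9.** The catenoid $\Gamma=(\cosh w,\,i\sinh w,\,w)$ has catenoidal type, and the helicoid $\Gamma=(i\cos w,\,i\sin w,\,w)$ has helicoidal type. By Theorem 1, all but countably many algebraic curves on them are parallels and rulings, respectively. Riemann's examples have both a translation period and nonzero flux, so they have elliptic type.

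**Corollary 10.** *A properly embedded minimal surface of finite genus, without boundary, which carries a family of algebraic curves is a catenoid, a helicoid, or a Riemann example.*

*Proof.* The surface is orientable and complete, and $\pi$ is defined on the surface itself. It is a local isometry to the complement in $M$ of the zeros and poles of $\Phi$, with the metric induced by $\Phi$. Hence it is a covering of that complement.

Suppose that some period has nonzero real part. Continuation along the corresponding loop shows that the surface shares an open piece with a nontrivial translate of itself. So it is periodic. A periodic surface of finite genus has genus zero. The nonplanar properly embedded minimal surfaces of genus zero are the catenoid, the helicoid, and Riemann's examples [8].

Suppose now that all periods are imaginary. Then $X$ factors through $\pi$, so $\pi$ is injective and the total curvature is finite. By Corollary 7, all flux vectors $2\operatorname{Im}\int_\delta\Phi$ are parallel. By the half-space theorem the surface has a catenoidal end, so their common direction is normal to the ends. A nonplanar complete embedded minimal surface of finite total curvature with vertical flux is a catenoid, by the theorem of López–Ros and Pérez–Ros [4, Theorem 3.4]. ∎

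## 4. Classification of minimal surfaces carrying a family of conics

### 4.1 Conics and ends

In §§4.1–4.3 we assume that the surface carries a family of *noncircular* conics. By Theorem 4 it has algebraic data. Let $d$ be the degree of $g$ on $M$. For an end $e$, let $\mu(e)+1$ be the order of the pole of $\Phi$ at $e$. The order of a pole of a vector is the largest of the orders of its components.

If $M$ is a sphere, the divisor of the vector-valued form $\Phi$ has degree $-2d-2$. Hence

$$
\sum_{e\in S}(\mu(e)+1)\ge 2d+2.
\tag{4.1}
$$

**Lemma 11 (Ends).**

1. *Every end has $\mu(e)\ge1$.*
2. *If $d=1$ and $\operatorname{Res}_e\Phi=0$, then $\mu(e)\ge3$.*
3. *$M$ is not a sphere with exactly two ends, both having $\mu=1$.*

*Proof.* (1) The residue at a simple pole is a nonzero null vector. Such a vector is neither real nor imaginary, contrary to Corollary 7.

(2) After a rotation, $g$ is a local coordinate vanishing at $e$. The forms $\rho\,dg$, $g\rho\,dg$, $g^2\rho\,dg$ have zero residues. So the pole of $\rho$ has order at least four.

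(3) Otherwise, in a suitable coordinate,

$$
\Phi=(A_1z+A_0+A_{-1}z^{-1})\,\frac{dz}{z},\qquad A_{\pm1}\ne0.
$$

Nullity gives $A_{\pm1}\cdot A_{\pm1}=A_{\pm1}\cdot A_0=0$ and $A_0\cdot A_0=-2A_1\cdot A_{-1}$. If $A_0=0$, then $A_1$ and $A_{-1}$ are parallel by (2.2), and $g$ is constant. So $A_0\neq0$.

By Corollary 7, after a rotation $A_0$ is a real or imaginary multiple of $(0,0,1)$. Then $A_1$ and $A_{-1}$ have the two horizontal null directions. Thus $\Phi=r\,a(g)\,dg/g^2$ with a real or imaginary constant $r$. The surface is a catenoid or a helicoid, and by Example 9 it carries no family of noncircular conics. ∎

A conic is cut out by polynomials of degrees 1 and 2. After discarding countably many conics, Lemma 5 gives a normal field $V$ of degree at most two along each remaining arc $\gamma$.

Let $K\cong\mathbb{CP}^1$ be the complex projective conic containing $\gamma$, and let $C,p,q,\sigma$ be as in Lemma 6. The function field of $C$ is obtained from that of $K$ by adjoining $\sqrt{V\cdot V}$. So the map $C\to K$ has degree $k=1$ or $k=2$. *The map $X$ has exactly $2k$ poles on $C$, counted with multiplicity.* In particular, $S\ne\varnothing$. Put

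$$
n=\deg p=\deg q,\qquad \Phi_1=p^*\Phi,\quad \Phi_2=q^*\overline\Phi,\qquad g_1=g\circ p,\quad g_2=-1/\overline{g\circ q}.
$$

Then $dX=\Phi_1+\Phi_2$, and $\Phi_j$ is parallel to $a(g_j)$. The functions $g_1,g_2$ are meromorphic of degree $nd$. They take antipodal values at the fixed points of $\sigma$, so they are distinct.

**Lemma 12 (Degree bound).** *We have $nd\le2k$.*

*Proof.* For generic $t\in\mathbb C$ there are $2nd$ points of $C$ at which $g_1=t$ or $g_2=t$, and $X$ is finite at all of them. Since $\Phi_j\cdot V=0$, these points lie over zeros of $a(t)\cdot V$ on $K$. For generic $t$ this polynomial of degree at most two does not vanish identically on $K$, so it has at most four zeros there. Thus $2nd\le4k$. ∎

Let $\nu(c)$ be the multiplicity of $p$ at $c\in C$.

**Lemma 13 (Matching of poles).** *The sets $p^{-1}(S)$ and $q^{-1}(S)$ coincide; denote them by $E$. At $c\in E$ both $\Phi_1$ and $\Phi_2$ have a pole of order $m(c)+1$, where*

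$$m(c)=\nu(c)\,\mu(p(c)).$$

*If $g_1(c)\ne g_2(c)$, then $X$ has a pole of order exactly $m(c)$ at $c$.*

*Proof.* Suppose that one of $\Phi_1,\Phi_2$ has a pole of higher order than the other. Then $X$ has a pole with a null leading coefficient, so $K$ has a null asymptotic direction. A real conic with this property is a circle, a contradiction. This proves the first two assertions. If $g_1(c)\ne g_2(c)$, the leading coefficients of $\Phi_1$ and $\Phi_2$ are not parallel and cannot cancel. ∎

### 4.2 Conics with a rational unit normal

**Proposition 14.** *Only countably many of the conics have $k=1$.*

*Proof.* Here $C=K$, so $M$ is a sphere. The map $X$ has two poles, and $nd\le2$.

There are at least two ends. Indeed, if $S=\{e\}$, then $\mu(e)\ge3$ by (4.1). At $c\in E$ we have $p(c)=q(c)=e$, so $g_1(c)$ and $g_2(c)$ are antipodal. By Lemma 13, $X$ has a pole of order at least three, which is impossible.

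*Case $n=1$.* Identify $C$ with $M$ by $p$. Then $\sigma$ is the reflection in a circle containing $\pi(\gamma)$, and it preserves $S$ by Lemma 13. Each reflection accounts for at most countably many conics.

Suppose that this case occurs for uncountably many conics. Only finitely many reflections preserve a finite set of three or more points. So we may take $S=\{0,\infty\}$, and $\sigma$ either fixes both ends or interchanges them.

If $\sigma$ fixes both, Lemma 13 gives $\mu(0)+\mu(\infty)=2$. This contradicts Lemma 11.

Otherwise $\sigma(z)=r^2/\bar z$ for uncountably many $r>0$, and $\mu(0)=\mu(\infty)=\mu$. Let $A_+z^\mu$ and $A_-z^{-\mu}$ be the extreme terms of $\Gamma$. The coefficient of $z^\mu$ in $X=\Gamma(z)+\overline{\Gamma(\sigma z)}$ is $A_++r^{-2\mu}\overline{A_-}$. It vanishes for at most one $r$. For the other values of $r$, the map $X$ has a pole of order $\mu$ at $\infty$, and by symmetry also at $0$. Hence $\mu=1$, again contradicting Lemma 11.

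*Case $n=2$, $d=1$.* Let $\iota_1,\iota_2$ be the deck involutions of $p$ and $q$. They are distinct. Otherwise $dX$, and hence $X$, would be invariant under a nontrivial involution of $K$, whereas $X$ embeds $K$.

Suppose that every point of $E$ is a pole of $X$. Then $|E|\le2$. Since $|S|\ge2$, the set $E$ consists of two points, and both are ramification points of both $p$ and $q$. An involution of the sphere is determined by its fixed points, so $\iota_1=\iota_2$, a contradiction.

So $X$ is finite at some $c\in E$. By Lemma 13, $g_1(c)=g_2(c)$, and after a rotation this value is finite. Write $\Phi_1=a(g_1)\,\omega$, where $\omega$ has a pole of order $m(c)+1$ at $c$. By (2.2),

$$
a'(g_2)\cdot dX=4(g_1-g_2)\,\omega .
$$

The left side is holomorphic at $c$. Hence $g_1$ and $g_2$ agree at $c$ to order at least $m(c)+1\ge2$.

The same argument applies to every point of $E$ where $X$ is finite, in particular to $\sigma c$. We have $\sigma c\ne c$, because $g_1\neq g_2$ at the fixed points of $\sigma$. Two distinct rational maps of degree two agree at exactly four points, counted with multiplicity. Therefore $c$ and $\sigma c$ are the only points of $E$ where $X$ is finite, and $m(c)=m(\sigma c)=1$. In particular, $|E|\le4$.

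The ends $e=p(c)$ and $e'=p(\sigma c)$ have $\mu=1$. They are distinct, since $g(e')$ is antipodal to $g_2(c)=g(e)$. Each of them has two preimages, since $p$ is unramified at $c$ and $\sigma c$. These four points exhaust $E$, so $S=\{e,e'\}$. This contradicts Lemma 11(3). ∎

### 4.3 Conics with a two-valued unit normal

Now let $k=2$, so that $X$ has four poles and $nd\le4$. Let $\iota$ be the deck involution of $C\to K$. It preserves $X$ and reverses $N$. By (3.2) it interchanges $\Phi_1$ and $\Phi_2$. Hence it preserves $E$, and

$$
dX=p^*\Phi+(p\iota)^*\Phi,\qquad g_2=g\circ p\circ\iota .
\tag{4.2}
$$

**Lemma 15 (Antipodal symmetry).** *There is an antiholomorphic involution $\tau$ of $M$ without fixed points such that $\tau^*\Phi=\overline\Phi$ and $g\circ\tau=-1/\bar g$. In particular, $|S|\ge2$. If $M$ is a sphere, then $d$ is odd. If $M$ is not a sphere, then $n=1$.*

*Proof.* The function fields of $M$ and $\overline M$ are generated by the Weierstrass data of $\Phi$ and $\overline\Phi$, respectively. Since $(p\iota)^*\Phi=q^*\overline\Phi$, their pullbacks under $p\iota$ and $q$ coincide. This gives an isomorphism $\tau\colon\overline M\to M$ with $p\iota=\tau q$ and $\tau^*\Phi=\overline\Phi$.

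It follows that $g\circ\tau=-1/\bar g$, so $\tau$ has no fixed points. The automorphism $\tau^2$ preserves $\Phi$, so it is the identity. Since $\tau$ preserves the nonempty set $S$, we get $|S|\ge2$.

If $M$ is a sphere, then $\tau$ is conjugate to the antipodal map. So $g$ has odd degree by Borsuk's theorem.

Let $M$ have positive genus. The map sending $c$ to the divisor class of $p(c)+p(\iota c)$ factors through $K\cong\mathbb{CP}^1$, so it is constant. The Abel–Jacobi map embeds $M$, and therefore $p\iota=\theta p$ for a holomorphic map $\theta\colon M\to M$. By (4.2), $dX$ is the pullback of a form on $M$. Taking the trace under $p$ shows that $X$ itself is a pullback. So is $N$, being a rational function of $g_1$ and $g_2$. Since $X$ and $N$ generate the function field of $C$, we get $n=1$. ∎

**Lemma 16.** *If $k=2$, then $n=1$.*

*Proof.* Suppose that $n\ge2$. By Lemmas 12 and 15, $M$ is a sphere and $d=1$. We claim that at each $c\in E$, with $e=p(c)$ and $\mu=\mu(e)$, the map $X$ has a pole of order at least $\nu(c)\min(\mu,2)$.

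If $p(\iota c)\ne e$, then $g_1(c)\ne g_2(c)$, and the claim follows from Lemma 13.

Let $p(\iota c)=e$. By (4.2),

$$
0=\operatorname{Res}_c dX=\bigl(\nu(c)+\nu(\iota c)\bigr)\operatorname{Res}_e\Phi .
$$

So $\mu\ge3$ by Lemma 11(2). Rotate the surface so that $g(e)=0$. By Lemma 13, $\nu(\iota c)=\nu(c)$, and hence $g_2/g_1$ has a finite nonzero limit $\varepsilon$ at $c$.

The forms $\rho\,dg$ and $g\rho\,dg$ are linear combinations of the components of $\Phi$. Up to nonzero constant factors, the corresponding combinations of the components of $X$ are

$$
\bigl(1+\varepsilon^{-\mu}+o(1)\bigr)\,g_1^{-\mu}
\qquad\text{and}\qquad
\bigl(1+\varepsilon^{1-\mu}+o(1)\bigr)\,g_1^{1-\mu}.
$$

The equalities $\varepsilon^{-\mu}=\varepsilon^{1-\mu}=-1$ are incompatible. So the pole of $X$ has order at least $\nu(c)(\mu-1)\ge2\nu(c)$, which proves the claim.

Summing over $E$, we get

$$
4\ge n\sum_{e\in S}\min(\mu(e),2).
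$$

Since $n\ge2$ and $|S|\ge2$, there are exactly two ends, both with $\mu=1$. This contradicts Lemma 11(3). ∎

**Proposition 17.** *All but countably many of the noncircular conics are parabolas, and the surface is similar to a piece of (1.1).*

*Proof.* By Proposition 14 and Lemma 16, all but countably many of these conics have $k=2$ and $n=1$. For each of them identify $C$ with $M$ by $p$. Then $\iota$ is an involution of $M$ preserving $S$.

The arc $\pi(\gamma)$ lies in the fixed set of $\sigma=\tau\iota$. So each involution accounts for at most countably many conics, and uncountably many involutions occur. The automorphism group of $(M,S)$ is finite if $M$ has positive genus or $|S|\ge3$. Hence $M$ is a sphere, and we may take $S=\{0,\infty\}$. The two ends are interchanged by $\tau$. Thus $\mu(0)=\mu(\infty)=\mu$, and the values $g(0)$, $g(\infty)$ are antipodal.

Discard the involution $z\mapsto-z$. Every other involution preserving $S$ interchanges $0$ and $\infty$. By Lemma 13, $X$ then has poles of order $\mu$ at both points, so $\mu=2$. Both poles lie over the same point of $K$. Thus $K$ has only one point at infinity, and it is a parabola.

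By (4.1) we have $d\le2$, and $d$ is odd, so $d=1$. After a rotation we may take $g$ as the coordinate on $M$, with ends at $g=0$ and $g=\infty$. Since both poles of $\Phi$ have order three,

$$
\Phi=\frac{a(g)}{g}\,\bigl(r_1g+r_0+r_{-1}g^{-1}\bigr)\,\frac{dg}{g},\qquad r_{\pm1}\ne0 .
$$

The condition $\tau^*\Phi=\overline\Phi$, with $\tau(g)=-1/\bar g$, gives $r_{-1}=\bar r_1$ and $r_0=-\bar r_0$. By a rotation about the vertical axis and a homothety we arrange that $r_{\pm1}=1$ and $r_0=ib$ with $b\in\mathbb R$.

Substituting $g=e^{z}$ and integrating, we obtain, up to translation,

$$
\Gamma=\bigl(-\cosh2z-2ib\cosh z,\ \ i(2z+\sinh2z)-2b\sinh z,\ \ 4\sinh z+2ibz\bigr).
$$

For $z=s+i\varphi$ and $t=\sinh s$, the map $-\operatorname{Re}\Gamma$ is exactly (1.1). ∎

*Proof of Theorem 2.* If the surface carries a family of noncircular conics, apply Proposition 17. That proposition also excludes families of hyperbolas and of noncircular ellipses.

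Otherwise the surface carries a family of circles. Apply Lemma 5(1) with $\mathcal P$ spanned by $1,x,y,z$ and $\mathcal Q$ spanned by $1,x,y,z,x^2+y^2+z^2$. An open piece of the surface is foliated by an analytic family of circular arcs. By the theorem of Riemann and Enneper stated in §1.1, it is a piece of a catenoid or of a Riemann example. ∎

### 4.4 Open problems

**Problem 1.** Does Corollary 10 remain true without the assumption of finite genus? Our argument leaves open the case of singly periodic surfaces of infinite genus whose flux vectors form a cyclic group. The one-flux conjecture of Meeks, Pérez, and Ros would exclude such examples.

**Problem 2.** Determine all minimal surfaces carrying a family of plane or twisted cubics. Enneper's surface shows that, unlike for conics, algebraic examples occur.

## References

1. E. Catalan, Sur les surfaces réglées dont l'aire est un minimum, *J. Math. Pures Appl.* 7 (1842), 203–211.
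2. E. Catalan, Mémoire sur les surfaces dont les rayons de courbure, en chaque point, sont égaux et de signes contraires, *C. R. Acad. Sci. Paris* 41 (1855), 1019–1023.
3. A. Enneper, Beiträge zur Theorie der Flächen mit besonderer Rücksicht auf die Minimalflächen, *Göttinger Nachrichten* (1882).
4. D. Hoffman, H. Karcher, Complete embedded minimal surfaces of finite total curvature, arXiv:math/9508213.
5. H. Lee, Minimal surfaces in $\mathbb R^4$ foliated by conic sections and parabolic rotations of holomorphic null curves in $\mathbb C^4$, arXiv:1702.06047.
6. S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS, 1965.
7. W. H. Meeks III, J. Pérez, The Riemann minimal examples, arXiv:1609.05660.
8. W. H. Meeks III, J. Pérez, A. Ros, Properly embedded minimal planar domains, *Ann. of Math.* 181 (2015), 473–546.
9. J. Noguchi, J. Winkelmann, *Nevanlinna Theory in Several Complex Variables and Diophantine Approximation*, Springer, 2014.
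10. M. Peche, *Analytische Bestimmung aller Minimalflächen, welche eine Schaar reeller Parabeln enthalten*, Dissertation, Göttingen, 1891.
11. H. A. Schwarz, Ueber einige nicht algebraische Minimalflächen, welche eine Schaar algebraischer Curven enthalten, *J. Reine Angew. Math.* 87 (1879), 146–160.
12. J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.
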